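\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Lev}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent\underline{Proof:} }
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem*{question}{Question}
\newtheorem{main}{Theorem}

\title{Proper holomorphic maps onto domains of finite type\\ and the finiteness problem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

In 1913, de Franchis proved that there are only finitely many non-constant holomorphic maps between two given compact Riemann surfaces of genus at least two. Kobayashi and Ochiai (\cite{KO}, 1975) extended this to surjective maps onto compact manifolds of general type. Nothing similar holds for proper maps onto the disc, where Blaschke products of every degree occur. The rigidity of proper self-maps of the ball, found by Alexander (\cite{Al}, 1977), suggests that finiteness should return in higher dimension.

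\begin{question}
Let $D\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain with smooth boundary, and let $X\subset\C^n$ be a domain. Do the proper holomorphic maps $X\to D$ have bounded degree? Do they form finitely many families?
\end{question}

The bidisc shows that some regularity of $bD$ is needed. The known answers rest on strict pseudoconvexity or on real analyticity. Diederich and Forn\ae ss (\cite{DF2}, 1982) showed that strict pseudoconvexity prevents branching. Bedford and Bell (\cite{BB1}, 1982) used the vanishing order of the Levi determinant to control branching for real analytic boundaries, and they later studied the boundary behaviour of proper correspondences (\cite{BB2}, 1985). The closest result to ours is due to Bedford (\cite{Be}, 1984). When the \emph{source} is pseudoconvex with real analytic boundary, he confined all branch loci to a variety with finitely many components, and he factored proper maps through finitely many models. Limits of proper maps were studied by Bell (\cite{Bl2}, 1988) and, under a bound on the multiplicities, by Klingenberg and Pinchuk (\cite{KP}, 1991). To our knowledge the question has remained open for smooth domains of finite type, even when $X$ is itself such a domain and $n=2$.

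Real analyticity enters these works through the Noetherian property, which makes certain families of hypersurfaces finite. Smooth functions have no such property.

\medskip
We answer the question for all targets of finite type, with no hypothesis on the source. In place of Noetherianity, we transport the vanishing of the Levi determinant from the boundary to the interior by a maximum principle, and we count hypersurfaces with divided differences.

Throughout, $n\ge2$ and $X$ is a connected complex manifold of dimension $n$. A \emph{finite map} is a proper holomorphic map with finite fibres. If $X$ is a domain in $\C^n$, every proper holomorphic map is finite. A \emph{regular domain} is a bounded pseudoconvex domain of $\C^n$ with $C^\infty$ boundary, and finite type is meant in the sense of D'Angelo.

Our first result limits the possible branching.

\begin{main}\label{T1}
Suppose that $X$ admits a finite map onto a regular domain of finite type. Then only finitely many divisors of $X$ occur as ramification divisors of finite maps from $X$ onto regular domains.
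\end{main}

The second says that the branching determines the map, as it does for finite Blaschke products \cite{He}.

\begin{main}\label{T2}
Let $X$ be as in Theorem \ref{T1}, and let $f_i:X\to D_i$ $(i=1,2)$ be finite maps onto regular domains with the same ramification divisor. Then $f_i=\pi_i\circ p$, where $p:X\to Y$ is a finite map onto a complex manifold and the $\pi_i:Y\to D_i$ are finite unbranched coverings.
\end{main}

In particular, $X$ has only finitely many simply connected regular images, up to biholomorphism. Fixing the target, we obtain a de Franchis theorem.

\begin{main}\label{T3}
Let $D\subset\C^n$ be a regular domain of finite type, and let $X$ be arbitrary. There are finitely many finite unbranched coverings $\pi_i:Y_i\to D$ and finite maps $p_i:X\to Y_i$ such that the finite maps $X\to D$ are exactly the maps
$$\pi_i\circ\alpha\circ p_i,\qquad \alpha\in\Aut(Y_i).$$
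Consequently:
\begin{enumerate}
\item their degrees are bounded;
\item if $D$ is simply connected, they are finite in number modulo $\Aut(D)$;
\item a locally uniform limit of such maps is either a finite map onto $D$ or a constant in $bD$.
\end{enumerate}
\end{main}

These statements go beyond \cite{Be} in two ways. No boundary is assumed real analytic, and the source need not have a boundary at all. Theorem \ref{T1} fails without finite type (see Section 1). We do not know whether Theorem \ref{T3} holds for targets of infinite type.

\medskip
Section 1 introduces the local groups of a finite map, and Section 2 gathers the tools. Section 3 explains the plan in the real analytic case. In Section 4 we show that a domain of finite type contains only finitely many ``exceptional'' hypersurfaces. In Section 5 we show that these govern the local groups. Theorems \ref{T1} and \ref{T2} are proved in Section 6, and Theorem \ref{T3} in Section 7. An appendix contains a Newton--Puiseux lemma at the boundary.

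\paragraph{Notation:}
\begin{itemize}
\item $\om$ always denotes a regular domain of finite type.
\item $\delta=\delta_\om$ is the distance to $b\om$, and $\rho$ is a defining function equal to $-\delta$ inside $\om$ near $b\om$.
\item $\Lev u(v)=\sum u_{j\bar k}v_j\bar v_k$ is the Levi form of a function $u$.
\item An $A^\infty$ function is holomorphic and smooth up to the boundary. We write $\A=A^\infty(\om)$.
\item Hypersurfaces are closed and complex analytic. For $V\subset\om$ we put $bV=\overline V\cap b\om$.
\item $C$ and $c$ denote positive constants that may change from line to line.
\end{itemize}

\section{Local groups of a finite map.}

Let $f:X\to D$ be finite and let $V\subset X$ be an irreducible hypersurface. A point of $V$ is called \emph{generic} if it lies outside a proper analytic subset of $V$, which may depend on the finitely many maps under discussion. At a generic point there are coordinates in which $V=\{u=0\}$ and $f(u,s)=(u^e,s)$. The integer $e=e_f(V)$ is the ramification index, and the ramification divisor is $R_f=\sum(e_f(V)-1)V$.

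\begin{definition}
The local group $G_f(V)$ is the group of germs of biholomorphisms $\sigma$ fixing a generic point of $V$ and satisfying $f\circ\sigma=f$.
\end{definition}

This group fixes $V$ pointwise. The eigenvalue $\chi(\sigma)$ on the normal line identifies it with the group of $e$-th roots of unity. Its elements continue analytically along the generic part of $V$, which is connected. Hence a relation between local groups that holds at one generic point holds at all of them.

\medskip\noindent\textbf{Example.} The domains
$$D_j=\{|w|^2+\exp(1-|z|^{-2/j})<1\}\subset\C^2$$
are regular, and of infinite type along $z=0$. The map $(z,w)\mapsto(z^j,w)$ sends $D_1$ properly onto $D_j$, with ramification divisor $(j-1)\{z=0\}$. So Theorem \ref{T1} needs the hypothesis of finite type.

\section{Preliminaries.}

\subsection{Known results on regular domains.}

\begin{theorem}[Catlin \cite{Ca}]\label{catlin}
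There is $\eps\in(0,1/2]$ with the following property. For every small $t>0$ there is a smooth plurisubharmonic function $\varphi_t:\om\to[0,1]$ with $\Lev\varphi_t(v)\ge t^{-2\eps}|v|^2$ on $\{\delta\le t\}$. Moreover, the Bergman projection of $\om$ maps $C^\infty(\overline\om)$ into itself.
\end{theorem}

\begin{theorem}[Diederich--Forn\ae ss \cite{DF1}, see also \cite{Ra}]\label{df}
A regular domain carries a continuous plurisubharmonic function $\mathbf v$ with $-C\delta^\eta\le\mathbf v\le-C^{-1}\delta^\eta$ for some $\eta>0$. Near any given boundary point there is such a function with $\eta=3/4$.
\end{theorem}

\begin{lemma}[Bell \cite{Bl1}]\label{bell}
Let $D$ be regular, $u\in A^\infty(D)$ and $s>0$. There is a function $\phi$ with $|\phi|\le C\delta_D^s$ such that $u-\phi$ is orthogonal to all square integrable holomorphic functions.
\end{lemma}

We also use Hopf's lemma: a negative subharmonic function on a smoothly bounded domain is at most $-c$ times the distance to the boundary.

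\subsection{A local maximum principle.}

For $r>0$ we always write $R=r^{\eps/2}$. The following barrier is a weak form of the peak functions of \cite{Ch}.

\begin{lemma}\label{barrier}
Let $A\ge1$. For $p\in b\om$ and $r$ small, uniformly in $p$, there is a plurisubharmonic function $\psi:\om\to[-A,0]$ with $\psi\ge-1$ on $\om\cap B(p,r)$ and $\psi=-A$ outside $B(p,R)$.
\end{lemma}

\pf Put $t=Kr$ with $K\ge1$. The function
$$\psi_0=\varphi_t-1-t^{-2\eps}|z-p|^2+r^{-\eta}\mathbf v$$
is negative and plurisubharmonic on $U=\{\delta<t\}\cap B(p,R)$. On $\om\cap B(p,r)$ it is at least $-C_1$, with $C_1$ independent of $K$ and $r$. It is at most $-K^\eta/C$ where $\delta=t$, and at most $-K^{-2\eps}r^{-\eps}$ where $|z-p|=R$. Both bounds are below $-AC_1$ if we take $K$ large and then $r$ small. Set $\psi=\max(\psi_0/C_1,-A)$ on $U$ and $\psi=-A$ elsewhere. \cqfd

\begin{lemma}\label{maxp}
Let $Y\subset\om^N$ be a closed irreducible analytic set of positive dimension. Let $F$ and $\Delta$ be holomorphic on $Y$ and continuous on $\overline Y$, with $|F|\le1$ and $\Delta\not\equiv0$. Let $p\in b\om$, let $0<\mu\le1$, and let $r$ be small in terms of $\om$ and $N$ only.

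Suppose that $|F|\le\mu$ at every point of $(\overline Y\setminus Y)\cap\overline B(p,R)^N$ where $\Delta\ne0$. Then $|F|\le\sqrt\mu$ on $Y\cap B(p,r)^N$.
\end{lemma}

\pf We may assume $|\Delta|\le1$. Take $\psi$ from Lemma \ref{barrier} with $A=2N$. For $\theta>0$, the function
$$\log|F|+\theta\log|\Delta|+\frac{|\log\mu|}{2N}\sum_{i=1}^N\psi(y_i)$$
is plurisubharmonic on $Y$. Its upper limit at each point of $\overline Y\setminus Y$ is at most $\log\mu$, so it is at most $\log\mu$ on $Y$. On $B(p,r)^N$ the sum is at least $-N$. Let $\theta\to0$. \cqfd

Taking $N=1$ and letting $\mu\to0$ gives a uniqueness property.

\begin{lemma}\label{uniq}
If $V\subset\om$ is an irreducible hypersurface and $h\in\A$ does not vanish identically on $V$, then $h\ne0$ on a dense subset of $bV$.
\end{lemma}

\subsection{Expansions along the boundary.}

Work in a chart of $b\om$ where $\rho_{z_n}\ne0$, and write $z=(z',z_n)$. The forms $dz_1,\dots,dz_n,d\bar z_1,\dots,d\bar z_{n-1}$ are a basis of the complexified cotangent space of $b\om$. The dual vector fields $A_1,\dots,A_n,\bar L_1,\dots,\bar L_{n-1}$ commute, and the $\bar L_j$ are the tangential Cauchy--Riemann fields.

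The Taylor series at $p$ of a smooth function $a$ on $b\om$ can be written
$$\hat a_p(z,\xi)=\sum_{\alpha,\beta}\frac{A^\alpha\bar L^\beta a(p)}{\alpha!\,\beta!}(z-p)^\alpha(\xi-\bar p')^\beta ,$$
where $\xi$ stands for $\bar z'$. The map $a\mapsto\hat a_p$ is a ring homomorphism. Let $T_p^ka$ be the truncation of $\hat a_p$ at degree $k$, and define the holomorphic polynomial
$$P_p^ka(z)=T_p^ka(z,\bar p').$$

Let $x\in b\om$ with $|x-p|\le R$. Taylor's formula for $a$ and its derivatives shows that $T_p^ka-T_x^ka=O(R^{k+1})$ within distance $3R$ of $(p,\bar p')$. Hence
\begin{equation}\label{recentre}
P_p^ka=\sum_{|\beta|\le k}\frac{(\bar p'-\bar x')^\beta}{\beta!}\,P_x^k(\bar L^\beta a)+E,
\end{equation}
where $E$ is a holomorphic polynomial with $|E|\le CR^{k+1}$ on $B(p,2R)$.

Let $H$ be the Levi matrix of $b\om$ in the frame $L_j$, and let $\lambda=\det H$. Changing the frame, the coordinates or $\rho$ multiplies $\lambda$ by a non-vanishing function. The next lemma is due to Nicoara \cite{Ni}, with an explicit bound. We include a short proof of the qualitative statement.

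\begin{lemma}\label{order}
There is an integer $m$ such that $\lambda$ vanishes to order at most $m$ at every point of $b\om$.
\end{lemma}

\pf Fix $p$, with inner normal $\nu$, and take $\psi$ from Lemma \ref{barrier} with $A=4$. Translate $\psi$ by $r\nu/2$ and mollify it at scale $cr$. This gives a smooth plurisubharmonic function $\tilde\psi$ near $\overline\om\cap\overline B(p,3R)$. It satisfies $|\nabla\tilde\psi|\le C/r$ and $\tilde\psi(p)\ge-1$, and $\tilde\psi=-4$ for $|z-p|\ge2R$.

The maximum of $\tilde\psi+|z-p|^2$ on $\overline\om\cap\overline B(p,3R)$ is therefore attained at some $x\in b\om\cap B(p,2R)$. The second order condition at $x$ gives $H(x)\ge cr$. Thus $\lambda(x)\ge cr^{n-1}$ while $|x-p|\le2r^{\eps/2}$. So the order of $\lambda$ at $p$ is at most $2(n-1)/\eps$. \cqfd

\begin{definition}
Let $Z$ be the closed set of points $x\in b\om$ where $\bar L^\beta\lambda(x)=0$ for all $\beta$, including $\beta=0$. Equivalently, $\hat\lambda_x(x,\xi)\equiv0$. An irreducible hypersurface $V\subset\om$ is \emph{exceptional} if $bV\subset Z$.
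\end{definition}

The set $Z$ depends only on the CR structure of $b\om$. We write $W$ for the union of all exceptional hypersurfaces. In a chart, $\I$ denotes the space of smooth functions $a$ such that every $\bar L^\beta a$ vanishes on $Z$. It contains $\lambda$ and is stable under the $\bar L_j$.

\section{A model situation: real analytic boundaries.}

This section is only a guide and is not used later.

Suppose that $b\om$ is real analytic and that a proper map $f$ from $\om$ onto a regular domain extends holomorphically past $b\om$. The transformation rule for the Levi determinant shows that $\lambda$ is divisible by $|\operatorname{Jac}f|^2$. The Jacobian is killed by the $\bar L_j$, so the components of the branch locus are exceptional.

On the other hand, the series $\hat\lambda_p(z,\xi)$ converges. Its coefficients with respect to $\xi$ are holomorphic functions of $z$ that vanish on $Z$, and one of them is non-zero. So near $p$ the exceptional hypersurfaces lie in a single analytic hypersurface, independent of $f$. This is the kind of finiteness found in \cite{BB1} and \cite{Be}.

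Two difficulties arise in general. The series $\hat\lambda_p$ may diverge, so we must work with its truncations; this is done in Section 4. The source may have no boundary, so we must build one along each hypersurface; this is done in Section 5.

\section{Finiteness of the exceptional hypersurfaces.}

\begin{theorem}\label{finite}
A regular domain of finite type contains only finitely many exceptional hypersurfaces.
\end{theorem}

\subsection{Divided differences.}

Let $z_1,\dots,z_N$ be distinct points of a complex line with unit direction $\mathbf e$. For a polynomial $F$, let $F[z_1,\dots,z_N]$ be the divided difference of the restriction of $F$ to that line. By the Hermite--Genocchi formula, it is an average of $\partial_{\mathbf e}^{N-1}F/(N-1)!$ over the convex hull of the points. For fixed $\mathbf e$ it is a polynomial in the $z_i$.

\begin{prop}\label{divided}
Let $a\in\I$, $N\ge1$, $\ell>0$ and $k\ge\ell+N$. Let $p$ range over a compact part of the chart and let $r$ be small. Then
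$$\big|P_p^ka\,[z_1,\dots,z_N]\big|\le Cr^\ell$$
for all distinct points $z_1,\dots,z_N$ of $W\cap B(p,r)$ lying on a complex line. Neither $C$ nor the bound on $r$ depends on $p$, on the line or on the points.
\end{prop}

\pf Replacing $k$ by a larger integer changes the left side by $O(r^{k+2-N})$. So it suffices to treat one large $k$. Put $b=4\ell/\eps$ and take $k\ge b+N$. We argue by induction on $N$.

Choose exceptional hypersurfaces $V_i\ni z_i$, not necessarily distinct. Consider the analytic set
$$\{y\in V_1\times\dots\times V_N:\ y_i-y_1\in\C\mathbf e\text{ for all }i\}.$$
It is cut out by $(N-1)(n-1)$ equations in a space of pure dimension $N(n-1)$. So an irreducible component $Y$ through $(z_1,\dots,z_N)$ has dimension at least $n-1\ge1$. On $Y$ put
$$F(y)=P_p^ka\,[y],\qquad \Delta(y)=\prod_{i<j}\langle y_i-y_j,\mathbf e\rangle .$$
Then $F$ is bounded by a uniform constant, and $\Delta\not\equiv0$.

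Let $y\in(\overline Y\setminus Y)\cap\overline B(p,R)^N$ with $\Delta(y)\ne0$. One of its coordinates, say $x$, lies in some $bV_i$, hence in $Z$. We claim that
\begin{equation}\label{atx}
\big|P_x^ka'\,[y]\big|\le CR^b\qquad\text{for each }a'\in\I .
\end{equation}
If $N=1$, the left side is $|a'(x)|=0$. If $N\ge2$, let $s\in(0,2R]$ be the diameter of $\{y_1,\dots,y_N\}$, and choose two points realising it. Deleting either one leaves $N-1$ points. These are limits of distinct aligned points of $W\cap B(x,2s)$. By induction, the two corresponding divided differences are $O(s^{b+1})$. The recursion formula for divided differences divides their difference by a number of modulus $s$. This proves \eqref{atx}.

Now \eqref{recentre}, \eqref{atx} and Cauchy's estimates for $E$ give
$$|F(y)|\le CR^b+CR^{k+2-N}\le CR^b .$$
By Lemma \ref{maxp}, $|F(z_1,\dots,z_N)|\le CR^{b/2}=Cr^\ell$. \cqfd

\subsection{Exceptional hypersurfaces are deep.}

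The next lemma may be compared with the theorem of Pinchuk and Shafikov \cite{PS} that critical hypersurfaces cross real analytic boundaries.

\begin{lemma}\label{deep}
There is $t_0>0$ such that every exceptional hypersurface meets $\{\delta\ge t_0\}$.
\end{lemma}

\pf Let $V$ be exceptional and suppose that $t=\max_V\delta$ is small. We find a point near $V$ where the Levi determinant is too large.

The function $\kappa=e^{\varphi_t-1}$ takes values in $(0,1]$. On $V$ it satisfies
$$\Lev\kappa(v)\ge ct^{-2\eps}|v|^2+|\partial\kappa(v)|^2\qquad(v\in\C^n).$$
Put $u=\rho-t\kappa/2$. Its lower limit at $bV$ is at least $-t/2$, and it takes a value below $-t$ on $V$. So $u|_V$ attains its minimum at a point $z$, and $\delta(z)\le t$.

Let $v$ belong to the tangent cone of $V$ at $z$. There is a holomorphic curve $\zeta\mapsto z+\zeta^qv+o(\zeta^q)$ in $V$. Expanding $u$ along it to first order gives $\partial u(v)=0$. Averaging over small circles gives $\Lev u(v)\ge0$. With $h=\Lev\rho(v)$, these relations yield
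$$h\ge ct^{1-2\eps}|v|^2,\qquad |\partial\rho(v)|^2\le th/2 .$$
Write $v=w+s\nu$, with $\partial\rho(w)=0$ and $\nu$ the unit normal. Then $|s|\le C\sqrt{th}$. It follows that $|s|\le C\sqrt t\,|v|$ and $|s||v|\le Ct^\eps h$. Hence
$$\Lev\rho(w)\ge h-C|s||v|\ge ct^{1-2\eps}|w|^2 .$$
The tangent cone has dimension $n-1$ and does not contain $\nu$. So it projects onto $\ker\partial\rho(z)$, and the last inequality holds for every $w$ in that hyperplane.

Let $p\in b\om$ be nearest to $z$. We obtain $H(p)\ge ct^{1-2\eps}$. Take $k=n+1$ and apply $P_p^k$ to the entries of $H$. Since $P_p^kH(z)=H(p)+O(t)$, all singular values of this matrix are at least $t$. Since $a\mapsto\hat a_p$ is multiplicative,
$$|P_p^k\lambda(z)|\ge|\det P_p^kH(z)|-Ct^{k+1}\ge t^{n-1}/2 .$$
But Proposition \ref{divided}, with $N=1$, $\ell=n$ and $r=2t$, gives $|P_p^k\lambda(z)|\le Ct^n$. Finitely many charts cover $b\om$, so this is impossible for small $t$. \cqfd

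\subsection{Proof of Theorem \ref{finite}.}

Suppose that $V_1,V_2,\dots$ are distinct and exceptional. Each is connected and non-compact. By Lemma \ref{deep}, each meets every level set $\{\delta=t\}$ with $t<t_0$. So each such level set contains a point $z_t$ all of whose neighbourhoods meet infinitely many $V_j$. Let $p_t\in b\om$ be nearest to $z_t$, and let $t\to0$ along a sequence for which $p_t\to p_0$.

By Lemma \ref{order}, $\hat\lambda_{p_0}\ne0$. So there are $a=\bar L^\beta\lambda\in\I$, an integer $d\ge0$ and a unit vector $\mathbf e$ such that the constant $\gamma=\partial_{\mathbf e}^dP_{p_0}^da$ is non-zero. Put $k=2d+2$ and $P=P_{p_t}^ka$. Then
\begin{equation}\label{lead}
\partial_{\mathbf e}^dP=\gamma+o(1)\quad\text{on }B(p_t,2t).
\end{equation}

By Cauchy's estimates, the maximum of $|P|$ on the disc $\{z_t+\zeta\mathbf e:|\zeta|\le t/2\}$ is at least $ct^d$. The polynomials in one variable of degree at most $k$ and norm one form a compact set. Hence $|P|\ge ct^d$ on some circle $\{z_t+\zeta\mathbf e:|\zeta|=s\}$ with $t/4\le s\le t/2$.

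Proposition \ref{divided}, with $N=1$, gives $|P|\le Ct^{d+1}$ on $W\cap B(p_t,2t)$. So for small $t$ this circle avoids $\overline W$, and so do nearby parallel circles. They bound a cylinder $B'\times\{|\zeta|<s\}$ around $z_t$, contained in $\om\cap B(p_t,2t)$, where $B'$ is a small ball in $\C^{n-1}$.

Every $V_j$ that meets this cylinder projects properly, hence surjectively, onto $B'$. Choose $d+1$ of them. Their pairwise intersections have dimension at most $n-2$, so a generic fibre of the cylinder meets them at $d+1$ distinct points. By \eqref{lead}, the divided difference of $P$ at these points is $\gamma/d!+o(1)$. By Proposition \ref{divided} it is $O(t^{d+1})$. This is a contradiction. \cqfd

\section{Local groups and the Levi determinant.}

From now on we fix a finite map $g:X\to\om$. The aim of this section is the following statement, where $m$ is the integer of Lemma \ref{order}.

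\begin{prop}\label{groups}
Let $V\subset X$ be an irreducible hypersurface, and let $f,f_1,f_2$ be finite maps from $X$ onto regular domains.
\begin{enumerate}
\item[i)] If $e_{f_1}(V)$ divides $e_{f_2}(V)$, then $G_{f_1}(V)\subset G_{f_2}(V)$.
\item[ii)] $e_f(V)\le(m+1)\,e_g(V)$.
\item[iii)] If $g(V)$ is not exceptional, then $G_f(V)\subset G_g(V)$.
\end{enumerate}
\end{prop}

\subsection{Algebraicity.}

Call a meromorphic function on $X$ \emph{algebraic} if it is a root of a non-zero polynomial with coefficients in $g^*\A$. The next lemma uses Bell's method, as adapted to correspondences in \cite{BB2}.

\begin{lemma}\label{alg}
Let $f:X\to D$ be a finite map onto a regular domain. The components of $f$ are algebraic, and so is $J=f^*dw/g^*dz$, where $dw$ and $dz$ are the standard $n$-forms.
\end{lemma}

\pf Let $\mathbf v$ be the function given on $\om$ by Theorem \ref{df}. The function $y\mapsto\max\{\mathbf v(g(x)):f(x)=y\}$ is negative and plurisubharmonic on $D$. Hopf's lemma gives
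\begin{equation}\label{hopf}
\delta_D\circ f\le C(\delta_\om\circ g)^\eta .
\end{equation}

Define $\tau:L^2(D)\to L^2(\om)$ by $\tau(u)\,dz=g_*f^*(u\,dw)$. This operator is bounded, and its adjoint is obtained by exchanging $f$ and $g$. Both preserve holomorphic functions, because hypersurfaces are removable for square integrable ones.

Let $u$ be a polynomial, and take $\phi$ as in Lemma \ref{bell}. Then $\tau(u)$ is the Bergman projection of $\tau(\phi)$. By \eqref{hopf}, $\delta^{-s\eta}\tau(\phi)\in L^2(\om)$.

The Bergman kernel $K(\cdot,\zeta)$ of $\om$ is the projection of a radial bump function of radius $\delta(\zeta)/2$. The projection is continuous on $C^\infty(\overline\om)$, by Theorem \ref{catlin} and the closed graph theorem. So for each $\alpha$ there is $N_\alpha$ with $|\partial_z^\alpha K(z,\zeta)|\le C_\alpha\delta(\zeta)^{-N_\alpha}$. As $s$ is arbitrary, all derivatives of $\tau(u)$ are bounded. Thus $\tau(u)\in\A$.

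At a regular value of $g$, let $\gamma_1,\dots,\gamma_d$ be the distinct germs among the branches of $f\circ g^{-1}$. Let $\mu_i$ be their multiplicities and $J_i\not\equiv0$ their Jacobians. For a generic linear form $l$, the germs $t_i=l\circ\gamma_i$ are distinct. The moments
$$M_k=\tau(l^k)=\sum_i\mu_iJ_it_i^k$$
belong to $\A$, and
$$\det(M_{i+j})_{0\le i,j<d}=\prod_i\mu_iJ_i\prod_{i<j}(t_i-t_j)^2\not\equiv0 .$$
The coefficients of $\prod_i(t-t_i)=t^d+\sum_{j<d}c_jt^j$ satisfy $M_{d+i}+\sum_jc_jM_{i+j}=0$ for $0\le i<d$. So they are quotients of elements of $\A$, and $l\circ f$ is algebraic.

Algebraic functions form a field. Differentiating a minimal polynomial shows that this field is stable under the derivations $\partial/\partial z_j$ lifted by $g$. The lemma follows. \cqfd

\subsection{A smooth boundary along a hypersurface.}

Put $V'=g(V)$, $e=e_g(V)$ and $e_i=e_{f_i}(V)$. Let $\rho_i$ be a defining function of the target $D_i$ of $f_i$.

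\begin{lemma}\label{model}
Suppose that a non-zero element of $\A$ vanishes on $V'$. Then the points $p\in bV'$ with the following property are dense in $bV'$.

There are $A^\infty$ coordinates $(z_1,s)$ centred at $p$, with $s=(z_2,\dots,z_n)$, in which $V'=\{z_1=0\}$ and $\rho_{z_n}\ne0$. Put
$$g_0(u,s)=(u^e,s),\qquad\rho'=\rho\circ g_0,\qquad\om'=\{\rho'<0\},\qquad V_0=\{u=0\}\cap\om'.$$
Near $0$ there are $A^\infty$ maps $F_1,F_2$ on $\om'$ such that:
\begin{enumerate}
\item[a)] near a generic point of $V_0$, the triple $(g_0,F_1,F_2)$ is the expression of $(g,f_1,f_2)$ in a chart of $X$ at a point of $V$;
\item[b)] $F_i|_{V_0}$ is an immersion at $0$, and $u^{1-e_i}\operatorname{Jac}F_i$ is $A^\infty$ and non-zero at $0$;
\item[c)] $\rho_i\circ F_i=a_i\rho'$, with $a_i$ smooth and $a_i(0)>0$.
\end{enumerate}
\end{lemma}

\pf Differentiating the given function, we find $h\in\A$ that vanishes on $V'$ with $dh\not\equiv0$ on $V'$. By Lemma \ref{uniq}, $dh\ne0$ on a dense subset of $bV'$. Near a point of this subset, extend $h$ smoothly and let $S$ be the manifold $\{h=0\}$. A linear projection identifies $S$ with an open set of $\C^{n-1}$, holomorphically on $S\cap\om$. Under it $V'$ becomes an open set on which $\rho<0$, and on whose boundary $\rho=0$.

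Take the largest ball in this open set about a point close to the given one. It touches the boundary at some $p\in bV'$. Apply Hopf's lemma in this ball to the local function of Theorem \ref{df}. Along the radius ending at $p$ we get $-\rho\ge c|z-p|^{4/3}$. Hence $d(\rho|_S)\ne0$ at $p$, that is, $\partial h\wedge\partial\rho\ne0$. We can therefore take $z_1=h$ and complete it by affine functions to coordinates of the required kind.

At a generic point of $V$ over a point near $p$, an $e$-th root of $h\circ g$ gives a chart of $X$ with values in $\om'$, in which $g$ becomes $g_0$. The germs of $f_1$ and $f_2$ in this chart continue along every path in $V_0$ that avoids a proper analytic subset. By Lemma \ref{alg}, their components are roots of non-zero polynomials with $A^\infty$ coefficients.

Apply Lemma \ref{puiseux} of the appendix to these components one after the other, shrinking the neighbourhood each time. After moving $p$ slightly in $bV'$, we obtain maps $F_i$ satisfying a). The two facts at the start of the appendix let us move $p$ again so that b) holds.

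The set $(g,f_i)(X)$ is closed and analytic in $\om\times\C^n$, so it contains the image of $(g_0,F_i)$. Since $f_i$ and $g$ are proper, $F_i$ sends $\om'$ into $D_i$ and $b\om'$ into $bD_i$. Thus $\rho_i\circ F_i=a_i\rho'$. Finally, compose $F_i$ with the local function of Theorem \ref{df} for $D_i$. Hopf's lemma gives $-\rho_i\circ F_i\ge c|\rho'|^{4/3}$ along the inner normal at $0$. So $a_i(0)>0$. \cqfd

\subsection{Proof of Proposition \ref{groups}.}

Suppose first that no non-zero element of $\A$ vanishes on $V'$. Consider the minimal polynomials of the components of $f$ and of $J$. Their leading coefficients, their discriminants and the constant term for $J$ do not vanish at a generic point of $V'$. So near a generic point of $V$ we have $f=\gamma\circ g$, with $\gamma$ a local biholomorphism. Thus $G_f(V)=G_g(V)$ for every $f$, and all three assertions hold.

Otherwise we use Lemma \ref{model}, and we work with Taylor series at $0$. The argument combines Hopf's lemma with the functoriality of the Levi form, as in \cite{DF2,BB1,Op}, and with the classical invariance of Segre varieties \cite{DW}.

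\medskip\noindent\underline{Step 1: the local groups preserve the formal Segre varieties.}
By b), $F_i$ has the formal normal form $(u,s)\mapsto(u^{e_i},s)$. So there is a cyclic group $\hat G_i$ of order $e_i$, made of formal diffeomorphisms $\sigma$ that fix $\{u=0\}$ pointwise and satisfy $F_i\circ\sigma=F_i$. Let $\hat G_0$ be the corresponding group for $g_0$.

Write $x=(u,s)$, and replace $\bar x$ by an independent variable $\zeta=(\xi,\zeta_n)$. Solve $\rho'(x,\zeta)=0$ formally as $\zeta_n=\Theta(x,\xi)$. By c),
$$\rho_i\big(F_i(x),\bar F_i(\zeta)\big)=a_i(x,\zeta)\,\rho'(x,\zeta),$$
and $a_i$ is a unit. The left side is unchanged when $x$ is replaced by $\sigma(x)$ with $\sigma\in\hat G_i$. Hence
\begin{equation}\label{segre}
\Theta(\sigma(x),\xi)=\Theta(x,\xi).
\end{equation}
The same holds for $\sigma\in\hat G_0$. So \eqref{segre} holds on the group $\hat G$ generated by $\hat G_0$, $\hat G_1$ and $\hat G_2$.

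Let $\lambda'$ be the Levi determinant of $b\om'$. We compute it in two ways, as the bordered determinant of $\Theta-\zeta_n$ and from $\rho'=\rho\circ g_0$. Up to units,
\begin{equation}\label{levi}
\begin{aligned}
\hat\lambda'&=\det\big(\partial_x\Theta,\ \partial_x\partial_{\xi_1}\Theta,\dots,\partial_x\partial_{\xi_{n-1}}\Theta\big)\\
&=(u\xi_1)^{e-1}\,\hat\lambda_p(u^e,s;\ \xi_1^e,\xi_2,\dots,\xi_{n-1}).
\end{aligned}
\end{equation}
This series is non-zero by Lemma \ref{order}.

\medskip\noindent\underline{Step 2: the normal eigenvalue $\chi$ is injective on $\hat G$.}
Let $\sigma\in\hat G$ with $\chi(\sigma)=1$. Its linear part is unipotent, so $\sigma^*$ is unipotent on each space of jets. Then $\log\sigma^*$ is a formal vector field in $x$. By \eqref{segre}, it annihilates $\Theta$ and every $\partial_{\xi_j}\Theta$. The determinant in \eqref{levi} is non-zero, so this vector field is zero and $\sigma$ is the identity.

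Now suppose that $e_1$ divides $e_2$. The generator $\sigma_1$ of $\hat G_1$ and the element $\sigma_2\in\hat G_2$ with the same eigenvalue coincide. The same reasoning applies at every point of $bV_0$ near $0$.

By b), the construction of $\sigma_1$ and $\sigma_2$ can be carried out at every point of $\overline{V_0}$ near $0$. Their Taylor coefficients are then holomorphic functions on $V_0$, smooth up to $bV_0$. They agree on an open piece of $bV_0$, hence on $V_0$. At generic points of $V_0$ they are the Taylor coefficients of elements of $G_{f_1}(V)$ and $G_{f_2}(V)$, by a). This proves i).

\medskip\noindent\underline{Step 3: divisibility of the Levi determinant.}
Take $f_1=f_2=f$. By Step 2, $\hat G$ is cyclic of order $q=\operatorname{lcm}(e,e_f(V))$. Linearise a generator. This gives formal coordinates $(u_1,s_1)$, with $u_1/u$ a unit, in which it multiplies $u_1$ by a primitive $q$-th root of unity and fixes $s_1$.

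By \eqref{segre}, $\Theta$ is a series in $u_1^q$, $s_1$ and $\xi$. So $u^{q-1}$ divides the determinant in \eqref{levi}. The second line of \eqref{levi} then shows that
$$z_1^{\,q/e-1}\ \text{ divides }\ \hat\lambda_p .$$
Hence $q/e-1\le m$, which gives ii).

If $q>e$, then $p\in Z$. Such points $p$ are dense in $bV'$ and $Z$ is closed, so $V'$ is exceptional. If $V'$ is not exceptional, it follows that $e_f(V)$ divides $e$. Applying i) to the pair $(f,g)$ gives iii). \cqfd

\section{Ramification and factorization.}

\subsection{Proof of Theorem \ref{T1}.}

Fix a regular value $b$ of $g$, and let $s_1,\dots,s_d$ be the local inverses of $g$ at $b$. A finite map $f$ onto a regular domain defines a partition of $\{1,\dots,d\}$, in which $i$ and $j$ are equivalent when $f\circ s_i=f\circ s_j$. There are finitely many partitions.

Suppose that $g(V)$ is not exceptional. By Proposition \ref{groups} iii),
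$$G_f(V)=\{\sigma\in G_g(V):f\circ\sigma=f\}.$$
Take $\sigma\in G_g(V)$ and a local inverse $s$ of $g$ with values close to the generic point of $V$. Continue $s$ and $\sigma\circ s$ along one path to $b$. They become $s_i$ and $s_j$, with $i$ and $j$ independent of $f$. We have $f\circ\sigma=f$ exactly when $i$ and $j$ are equivalent. So the partition determines $e_f(V)$.

By Theorem \ref{finite}, only finitely many hypersurfaces $V$ have an exceptional image. For each of them, $e_f(V)\le(m+1)d$ by Proposition \ref{groups} ii). So there are finitely many possibilities for $R_f$. \cqfd

\subsection{Proof of Theorem \ref{T2}.}

Separating a branched part from an unbranched covering follows the scheme of \cite{Be}. Let $B_i\subset D_i$ be the set of critical values of $f_i$. Let $N_i$ be the kernel of the surjection $\pi_1(D_i\setminus B_i)\to\pi_1(D_i)$. It is generated by lassos, that is, loops which go to a generic point of $B_i$, turn once around $B_i$, and return along the same path.

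The $N_i$-orbits in a regular fibre of $f_i$ are permuted transitively by $\pi_1(D_i)$. They define a finite unbranched covering $\pi_i:Y_i\to D_i$ and a factorization $f_i=\pi_i\circ p_i$ over $D_i\setminus B_i$. Since $\pi_i$ is unbranched, $p_i$ extends to a finite map $X\to Y_i$. Over $D_i\setminus B_i$ the fibres of $p_i$ are the $N_i$-orbits, and $p_i$ has the same local groups as $f_i$.

Since $R_{f_1}=R_{f_2}$, Proposition \ref{groups} i) gives $G_{f_1}(V)=G_{f_2}(V)$ for every $V$. Let $s$ be a local inverse of $f_1$, and let $s'$ be its continuation along a lasso. Continue both along the tail of the lasso. Near its end we have $s'=\sigma\circ s$, for some $V$ and some $\sigma\in G_{f_1}(V)=G_{p_2}(V)$. So $p_2\circ s'=p_2\circ s$ there, and hence at the base point.

Thus $p_2$ is constant on the generic fibres of $p_1$. As $p_1$ is open, $p_2$ is constant on all its fibres. Therefore $p_2=\phi\circ p_1$ with $\phi:Y_1\to Y_2$ holomorphic. By symmetry $\phi$ is biholomorphic. Take $Y=Y_1$ and $p=p_1$, and replace $\pi_2$ by $\pi_2\circ\phi$. \cqfd

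\section{Maps onto a fixed domain.}

We prove Theorem \ref{T3}. We may assume that some finite map $X\to D$ exists. By Theorems \ref{T1} and \ref{T2}, there are finitely many finite maps $p:X\to Y$ such that every finite map $X\to D$ is $\pi\circ p$, for one of these $p$ and some finite unbranched covering $\pi:Y\to D$.

\medskip\noindent\underline{Step 1: limits of maps into $D$.}
Holomorphic maps from a connected manifold into $D$ form a normal family. Apply the maximum principle to the composition of a limit with the function of Theorem \ref{df}. It shows that the limit takes its values entirely in $D$ or entirely in $bD$. In the second case the limit is constant, because $bD$ has finite type.

\medskip\noindent\underline{Step 2: finitely many coverings.}
Fix one of the manifolds $Y$. Two coverings $Y\to D$ differ by an automorphism of $Y$ if they define conjugate subgroups of $\pi_1(D)$. We show that only finitely many conjugacy classes occur. This is clear if $Y$ is simply connected.

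Otherwise, note that $\pi_1(Y)$ is finitely generated, since it has finite index in $\pi_1(D)$. Let $\Gamma\subset Y$ be a finite bouquet of loops generating it. Suppose that coverings $\varpi_j:Y\to D$ define pairwise non-conjugate subgroups. We may assume that they converge locally uniformly.

If the limit is a constant in $bD$, then for large $j$ the set $\varpi_j(\Gamma)$ lies in a contractible piece of $D$ near that point. This contradicts the injectivity of $\varpi_j$ on fundamental groups. If the limit has values in $D$, then the maps $\varpi_j|_\Gamma$ are homotopic to one another for large $j$. The subgroups are then conjugate, which is again a contradiction.

This gives the description of the finite maps $X\to D$. Assertions 1 and 2 follow at once.

\medskip\noindent\underline{Step 3: closedness.}
Let finite maps $f_j:X\to D$ converge to $f$. After extraction, $f_j=\pi\circ\alpha_j\circ p$ with $\pi$ and $p$ fixed. By Step 1 we may assume that $f(X)\subset D$. Since $\pi$ is proper, the sequence $\alpha_j(y)$ is relatively compact for each $y\in Y$. The manifold $Y$ covers a bounded domain, so it is Kobayashi hyperbolic and $\Aut(Y)$ acts properly on it \cite{Ko}. A subsequence of $\alpha_j$ therefore converges to some $\alpha\in\Aut(Y)$. Then $f=\pi\circ\alpha\circ p$ is finite, which proves assertion 3. \cqfd

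\appendix
\section{Smoothness of algebraic functions at the boundary.}

We work near the origin, in coordinates $(u,s)$. Let $\om'$ be a domain with smooth boundary transverse to $\{u=0\}$, and let $V_0=\{u=0\}\cap\om'$. Neighbourhoods are chosen so that their traces on $\om'$ and on $V_0$ are connected. We use two facts.

\begin{itemize}
\item \emph{If an $A^\infty$ function $\phi$ vanishes on $V_0$, then $\phi/u$ is $A^\infty$.} Indeed, complete $u$ to smooth coordinates in which $\om'$ is a half-space. All derivatives $\partial_{\bar u}^j\phi$ vanish on $V_0$, hence on $\overline{V_0}$. By Borel's lemma, $\phi$ is the sum of a smooth multiple of $u$ and a function flat along $u=0$. The quotient of the latter by $u$ is smooth.
\item \emph{An $A^\infty$ function that is not identically zero on $V_0$ is non-zero on a dense subset of $bV_0$.} This is the classical boundary uniqueness theorem on the smoothly bounded domain $V_0\subset\C^{n-1}$.
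\end{itemize}

\begin{lemma}\label{puiseux}
Let $F$ be a germ of holomorphic function on $\om'$ at a point of $V_0$. Suppose that $F$ continues along every path in $V_0$ avoiding a fixed proper analytic subset, and that it is a root of a non-zero polynomial with $A^\infty$ coefficients. Then some continuation of $F$ extends to an $A^\infty$ function near some point of $bV_0$.
\end{lemma}

\pf Choose such a polynomial $Q(t)$ of least degree, so that $Q'(F)\not\equiv0$. After division by a power of $u$, we may assume that $Q|_{V_0}\ne0$. We argue by induction on the order $\nu$ to which $Q'(F)$ vanishes along $V_0$.

Consider the leading coefficient of $Q|_{V_0}$, and the first principal subresultant of $Q|_{V_0}$ and its derivative that is not identically zero. Choose $q\in bV_0$ where neither vanishes. On $\overline{V_0}$ near $q$, the degree of $Q$ and the multiplicities of its roots are then constant.

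Continue $F$ to a point of $V_0$ near $q$. There $F|_{V_0}$ is a root of $Q$ of some multiplicity $j$, hence a simple root of $Q^{(j-1)}$. The implicit function theorem gives an $A^\infty$ function $a$ near $q$ with $Q^{(j-1)}(a)=0$ and $a=F$ on $V_0$.

If $j=1$, then $F=a$ and we are done. This is always the case when $\nu=0$.

If $j\ge2$, put $F_1=(F-a)/u$. Every coefficient of the polynomial $Q(a+ut)$ is divisible by $u^2$. This is clear in degrees at least two. It holds in degree one because $Q'(a)=0$ on $V_0$. It then holds in degree zero because $Q(a+uF_1)=0$.

Let $u^\mu$, with $\mu\ge2$, be the largest power of $u$ dividing all these coefficients, and put $Q_1(t)=u^{-\mu}Q(a+ut)$. Then $Q_1$ has $A^\infty$ coefficients, $Q_1|_{V_0}\ne0$, $Q_1(F_1)=0$, and
$$Q_1'(F_1)=u^{1-\mu}Q'(F).$$
So $\nu$ has decreased. The induction hypothesis applies to $F_1$ in a neighbourhood of $q$, and the conclusion passes to $F=a+uF_1$. \cqfd

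\end{document}
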